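# Quantum discord and the largest loss of local demons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum discord $D_1$ never exceeds the one-way deficit $D_2$, the work that Maxwell's demons lose by being local, and the two have the same zeros. We prove a reverse inequality, $D_2=O(\sqrt{D_1\ln d}+\ln\ln d)$, where $d$ is the smaller local dimension. Separable states attain this order for every discord between $(\ln\ln d)^2/\ln d$ and $\ln d$. In particular, the discord can tend to zero while the deficit diverges, even if the demons are given ancillas.

## I. Introduction

Correlations can be converted into work, and separated parties usually obtain less of it than an agent who holds the whole system. If only one party can send messages, the loss is the one-way deficit [1–3]. A related quantity, the discord [4,5], is the mutual information destroyed by the best local measurement. Brodutch and Terno [6] compared these two measures with a third one. They showed that the three are ordered and vanish on the same states.

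This does not say how much work can be lost when the discord is small but nonzero. In the limit of many copies the answer is known: the regularized deficit equals the regularized discord [7,8]. One-shot distillation of local purity has been analyzed in terms of smoothed entropies [9,10]. Small discord is also known to imply approximate recoverability from a measurement [11]. For the analogous problem of quantum Markov chains, the relative entropy distance can greatly exceed the conditional mutual information [12]. We know of no earlier determination of the largest deficit compatible with a given discord. Here we find it, up to a constant factor, over the range stated in the abstract.

We use natural logarithms. The von Neumann, Shannon and binary entropies are $S$, $H$ and $H_2$. All spaces are finite-dimensional, and
$$d=\min(d_A,d_B).$$

Section II defines the measures and states the results. The upper bound is proved in Sec. III and the lower bounds in Sec. IV. Section V draws the consequences for the demons.

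## II. Discord and deficit

### A. The three measures

Alice measures her part of $\rho_{AB}$ in an orthonormal basis $\Pi=\{|x\rangle\}$. The outcome $x$ has probability $p_x$ and leaves Bob with the state $\sigma_x$. Set
$$D_1^\Pi=S(\rho_A)+\sum_xp_xS(\sigma_x)-S(\rho_{AB}),$$
$$D_2^\Pi=H(p)+\sum_xp_xS(\sigma_x)-S(\rho_{AB}).\tag{1}$$
The discord $D_1$ and the deficit $D_2$ are the respective minima over $\Pi$. The measure $D_3$ is the common value of the two expressions in an eigenbasis of $\rho_A$. The results of Ref. [6] are
$$D_1\le D_2\le D_3,\qquad D_1=0\Leftrightarrow D_2=0\Leftrightarrow D_3=0.\tag{2}$$
All three are bounded by the mutual information, and hence by $2\ln d$.

### B. The size of the gap

**Property 1.** Every bipartite state satisfies
$$D_2\le 51\sqrt{D_1\ln d}+5\ln\ln(ed)+30.\tag{3}$$

The larger dimension does not appear, and the measurement that achieves the bound uses no ancilla. To state its optimality, let $\Phi(\varepsilon,d)$ be the supremum of $D_2$ over states with $D_1\le\varepsilon$ and $\min(d_A,d_B)\le d$.

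**Property 2.** There is a constant $d_0$ such that, for $d\ge d_0$ and $(\ln\ln d)^2/\ln d\le\varepsilon\le\ln d$,
$$\tfrac1{300}\sqrt{\varepsilon\ln d}\le\Phi(\varepsilon,d)\le57\sqrt{\varepsilon\ln d}.\tag{4}$$
The lower bound is achieved by separable states.

In those states Alice's system is much larger than Bob's. The deficit can also grow as a power of the total number of qubits.

**Property 3.** For every integer $u\ge1$ and every $0<\beta\le\frac12$ there is a separable state of $O(u^4/\beta)$ qubits with
$$D_1\le H_2(\beta)+1.4\beta,\qquad D_2\ge u/16-1.\tag{5}$$

Taking $\beta=1/u$ gives $D_1\to0$ and $D_2\to\infty$. Thus no dimension-independent function of $D_1$ bounds $D_2$.

These conclusions survive if Alice may add pure ancillas, which amounts to minimizing Eq. (1) over rank-1 positive operator-valued measures (POVMs). Our lower bounds on $D_2$ are proved for all such POVMs. Equation (3) carries over with $d=d_B$, since a rank-1 POVM is a basis measurement on a larger space.

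There is no counterpart of Eq. (3) for $D_3$, because $D_3$ is discontinuous at degenerate marginals [13]. For example, take
$$(1-\eta)\frac1d\sum_x|xx\rangle\langle xx|+\eta\,\xi\otimes\frac{\mathbb 1}{d},$$
where the state $\xi$ is nondegenerate and diagonal in the Fourier basis. As $\eta\to0$ we have $D_2\to0$ and $D_3\to\ln d$.

## III. The upper bound

The basis that is optimal for $D_1$ may have outcome entropy far above $S(\rho_A)$. We remove the excess by dividing the spectrum of $\rho_A$ into bands and subsampling the measurement in each band. Subsampling is the idea behind measurement compression [7,14], where a typical subspace makes the spectrum nearly flat. A single copy has no such subspace, so we must show that the discord controls the disturbance caused by forming the bands.

### A. Discord as a difference of logarithms

Both sides of Eq. (3) are continuous in the state, so we assume $\rho_{AB}>0$. Let $\Psi_{ABE}$ be a purification with $\rho_E>0$, and write $\gamma=\rho_{BE}$. The Schmidt decomposition gives $g(\rho_A)\Psi=g(\gamma)\Psi$ for any function $g$, and $\rho_E\Psi=\rho_{AB}\Psi$.

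Fix a basis that attains $D_1$ and put $\psi_x=\langle x|\Psi\rangle$. These vectors on $BE$ have squared norms $p_x$ and satisfy $\sum_x|\psi_x\rangle\langle\psi_x|=\gamma$.

For any state $\sigma>0$ of $B$,
$$\gamma\le\Lambda_\sigma:=\sigma^{-1}\otimes\rho_E.\tag{6}$$
This is a special case of the inequality of Ref. [15]. To verify it, note that a vector $\psi$ with marginal $\psi_E$ obeys $\langle\psi|\sigma\otimes\psi_E^{-1}|\psi\rangle\le\operatorname{tr}\sigma=1$, with the inverse taken on the support. Hence $|\psi\rangle\langle\psi|\le\sigma^{-1}\otimes\psi_E$, and we sum over the $\psi_x$.

Write $\Lambda_x=\Lambda_{\sigma_x}$. Since $S(\rho_E)=S(\rho_{AB})$ and $S(\gamma)=S(\rho_A)$,
$$D_1=\sum_x\delta_x,\qquad\delta_x=\langle\psi_x|\ln\Lambda_x-\ln\gamma|\psi_x\rangle.\tag{7}$$

For $t>0$ define
$$h_t(z)=\frac t{t+z},\qquad c_t(z)=\frac1{1+i\sqrt{z/t}}=h_t(z)-i\frac{\sqrt{tz}}{t+z}.$$
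Note that $|c_t|^2=h_t$. We claim that
$$\int_0^\infty\big\|[c_t(\gamma)-c_t(\Lambda_x)]\psi_x\big\|^2\,\frac{dt}t\le4\delta_x.\tag{8}$$

For $h_t$ we use a resolvent argument of the kind found in Refs. [16,17]. By Eq. (6), the operator $K_t=h_t(\gamma)-h_t(\Lambda_x)$ lies between $0$ and $\mathbb 1$. The integral representation of the logarithm then gives
$$\int_0^\infty\|K_t\psi_x\|^2\,\frac{dt}t\le\int_0^\infty\langle\psi_x|K_t|\psi_x\rangle\,\frac{dt}t=\delta_x.$$

As functions of $y=\ln(z/t)$, the real and imaginary parts of $c_t$ are $1/(1+e^y)$ and $-1/(2\cosh\frac y2)$. Let $F$ be either one. By Plancherel's theorem, the integral in Eq. (8) with $F$ in place of $c_t$ equals
$$\frac1{2\pi}\int|\hat F(\theta)|^2\,\big\|(\gamma^{i\theta}-\Lambda_x^{i\theta})\psi_x\big\|^2\,d\theta.$$
Additive constants in $F$ cancel in the difference. For $\theta\ne0$, $|\hat F|$ is $\pi/|\sinh\pi\theta|$ for the real part and $\pi/\cosh\pi\theta$ for the imaginary part. The second is smaller, so the imaginary part also gives at most $\delta_x$. The triangle inequality proves Eq. (8).

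### B. Spectral filters

Fix an integer $L\ge9$ and set $t_k=t_0L^k$, where $t_0\in[3L^2/d_A,\,3L^3/d_A]$ is chosen below. Abbreviate $c_k=c_{t_k}$ and $h_k=h_{t_k}$. Define
$$f_0=c_1,\qquad f_k=\kappa\,(c_{k+1}-c_k)\quad(k\ge1),\qquad\kappa^2=\frac{\sqrt L+1}{\sqrt L-1}\le2.$$
Direct calculation gives $|f_0|^2=h_1$ and $|f_k|^2=h_{k+1}-h_k$. Therefore $\sum_k|f_k(z)|^2=1$ for $z>0$.

If $\ln t_0$ is uniform on its interval, the average of a sum over the $t_k$ is at most $1/\ln L$ times the integral over $dt/t$. Passing from the $c_k$ to the $f_k$ costs a factor of at most $4\kappa^2\le8$. By Eqs. (7) and (8) we can thus fix $t_0$ so that
$$\sum_{x,k}\big\|[f_k(\gamma)-f_k(\Lambda_x)]\psi_x\big\|^2\le\frac{32D_1}{\ln L}.\tag{9}$$

Next we truncate the filters to the windows $I_0=(0,t_2)$ and $I_k=[t_{k-1},t_{k+2})$. Each $z$ lies in at most three windows. Let $\nu(z)$ be the sum of $|f_k(z)|^2$ over those windows.

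For $z\in[t_j,t_{j+1})$ the omitted terms with $k\le j-2$ sum to at most $h_{j-1}(z)\le1/L$. Those with $k\ge j+2$ sum to $1-h_{j+2}(z)\le1/L$. For $z<t_0$ the omitted terms sum to $1-h_1(z)\le1/L$. So $\nu\ge1-2/L$, and the functions $g_k=f_k1_{I_k}/\sqrt\nu$ satisfy
$$\sum_k|g_k|^2=1,\qquad\sum_k|g_k-f_k|^2=2-2\sqrt\nu\le\frac4L.\tag{10}$$

The operator
$$Q_{x,k}=\mathbb 1-h_{k+2}(\Lambda_x)$$
tests whether $\Lambda_x$ lies above band $k$. We have
$$\sum_k|f_k|^2(1-h_{k+2})\le\sum_kh_{k+1}(1-h_{k+2})=\sum_k\frac{h_{k+2}-h_{k+1}}{L-1}\le\frac1{L-1}.$$
Combining this with Eqs. (9) and (10) by the triangle inequality gives
$$\Big(\sum_{x,k}\big\|Q_{x,k}^{1/2}g_k(\gamma)\psi_x\big\|^2\Big)^{1/2}\le\frac2{\sqrt L}+\sqrt{\frac{32D_1}{\ln L}}+\frac1{\sqrt{L-1}}.\tag{11}$$

### C. From filters to a basis

For $k\ge1$ let $P_k$ be the spectral projector of $\rho_A$ for $I_k$, and let $r_k$ be its rank. Then
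$$\sum_{k\ge1}r_kt_{k-1}\le\sum_{k\ge1}\operatorname{tr}\rho_AP_k\le3,\qquad m:=\sum_{k\ge1}Lr_k\le\frac{3L}{t_0}\le\frac{d_A}L.\tag{12}$$

For each $k\ge1$ with $r_k>0$, draw $Lr_k$ labels independently from $\pi_k(x)=\langle x|P_k|x\rangle/r_k$. Let $W_k$ map the range of $P_k$ into $\mathbb C^{Lr_k}$, with one row $\langle x|P_k/\sqrt{Lr_k\pi_k(x)}$ for each draw $x$.

The operator $W_k^\dagger W_k$ is the mean of $Lr_k$ independent copies of $Y=P_k|x\rangle\langle x|P_k/\pi_k(x)$. Since $\mathbb EY=P_k$ and $Y^2=r_kY$, we get $\mathbb E(W_k^\dagger W_k-P_k)^2\le P_k/L$.

Write $W_k=V_k|W_k|$ with $V_k$ an isometry. The inequality $(a-1)^2\le(a^2-1)^2$ for $a\ge0$ yields
$$\mathbb E\,(W_k-V_k)^\dagger(W_k-V_k)\le P_k/L.\tag{13}$$

Now define two maps from $\mathcal H_A$ into $\mathcal H_A\oplus\mathbb C^m$:
$$W=g_0(\rho_A)\oplus\bigoplus_{k\ge1}W_kg_k(\rho_A),\qquad V=g_0(\rho_A)\oplus\bigoplus_{k\ge1}V_kg_k(\rho_A).$$
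By Eq. (10), $V$ is an isometry. By Eq. (13), $\mathbb E\|(V-W)\Psi\|^2\le1/L$.

Each output coordinate $y$ has a band $k(y)$ and a label $x(y)$. The first summand is band $0$, with the coordinates $|x\rangle$.

Delete $m$ of the $d_A$ coordinates of band $0$, chosen uniformly at random. This turns $V$ into a contraction $V'$ between spaces of dimension $d_A$. Write $V'=U|V'|$ with $U$ unitary. Since $(1-a)^2\le1-a^2$ on $[0,1]$,
$$\mathbb E\|(U-V')\Psi\|^2\le\mathbb E\big(1-\|V'\Psi\|^2\big)\le\frac m{d_A}\le\frac1L.$$

Alice's new basis is $|u_y\rangle=U^\dagger|y\rangle$. It has two features that we need.

The first is a support condition:
$$u_y\ \text{lies in the spectral subspace}\ \{\rho_A<t_{k(y)+2}\}.\tag{14}$$
Indeed, let $\xi$ be an eigenvector of $\rho_A$ with eigenvalue at least $t_{k+2}$. Then $g_0(\rho_A)\xi=0$, so $V'$ preserves its norm and $U\xi=V'\xi$. The band-$k$ component of this vector vanishes because $g_k(\rho_A)\xi=0$.

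The second concerns the vectors $\phi_y=\langle u_y|\Psi\rangle$. Let $Q=\sum_y|y\rangle\langle y|\otimes Q_{x(y),k(y)}$, so that $0\le Q\le\mathbb 1$, and put
$$\mathcal E=\sum_y\langle\phi_y|Q_{x(y),k(y)}|\phi_y\rangle=\|Q^{1/2}U\Psi\|^2.$$
The deletion of coordinates commutes with $Q$, so
$$\sqrt{\mathcal E}\le\|(U-V')\Psi\|+\|(V-W)\Psi\|+\|Q^{1/2}W\Psi\|.$$
The sampling is unbiased, so $\mathbb E\|Q^{1/2}W\Psi\|^2$ is exactly the sum in Eq. (11). Minkowski's inequality gives
$$\sqrt{\mathbb E\mathcal E}\le\frac{5.1}{\sqrt L}+\sqrt{\frac{32D_1}{\ln L}}.$$
We can therefore fix the random choices so that
$$\mathcal E\le64\Big(\frac{D_1}{\ln L}+\frac1L\Big).\tag{15}$$

### D. The deficit in the new basis

Put $q_y=t_{k(y)+2}/(4L^5)$. Band $0$ contributes at most $d_At_2\le3L^5$ to $\sum_yt_{k(y)+2}$. By Eq. (12) the other bands contribute at most $3L^4$. Hence $\sum_yq_y\le1$.

Let $\omega>0$ be a state of $B$, to be chosen shortly, and let $\tau_y=(\sigma_{x(y)}+\omega)/2$. Nonnegativity of relative entropy, applied to both entropies that depend on the measurement in Eq. (1), gives
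$$D_2\le\sum_y\langle\phi_y|-\ln q_y-\ln\tau_y+\ln\rho_E|\phi_y\rangle=\ln(8L^5)+\sum_y\langle\phi_y|\ln Z_y|\phi_y\rangle,\tag{16}$$
where $Z_y=\Lambda_{\tau_y}/(2t_{k(y)+2})$.

For $z>0$,
$$\ln z\le\int_1^\infty\frac z{z+s}\,\frac{ds}s\le\frac z{1+z}\ln d^2+\frac z{d^2},$$
as follows by splitting the integral at $s=d^2$. The operator $\Lambda_{\tau_y}/2=(\sigma_{x(y)}+\omega)^{-1}\otimes\rho_E$ is bounded by both $\Lambda_{x(y)}$ and $\Lambda_\omega$. Since $z/(1+z)$ is operator monotone,
$$\sum_y\langle\phi_y|\ln Z_y|\phi_y\rangle\le2\mathcal E\ln d+\frac1{d^2}\langle\Psi|\Theta\otimes\Lambda_\omega|\Psi\rangle,\qquad\Theta=\sum_y\frac{|u_y\rangle\langle u_y|}{t_{k(y)+2}}.\tag{17}$$

Clearly $\Theta\le\mathbb 1/t_2\le d_A\mathbb 1$. Equation (14) also gives
$$\Theta=\int_0^\infty ds\sum_{y:\,t_{k(y)+2}<1/s}|u_y\rangle\langle u_y|\le\int_0^\infty ds\;1_{(0,1/s)}(\rho_A)=\rho_A^{-1}.$$

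We now show that the last term of Eq. (17) is at most $1$.

- If $d=d_B$, take $\omega=\mathbb 1/d_B$. Then $\langle\Psi|\rho_A^{-1}\otimes\Lambda_\omega|\Psi\rangle$ is the trace of $\Lambda_\omega$ over the support of $\gamma$. It is at most $\operatorname{tr}\Lambda_\omega=d_B^2$.
- If $d=d_A$, take $\omega=\rho_B$. The argument for Eq. (6) gives $\rho_{AB}\le d_A\mathbb 1\otimes\rho_B$, so $\mathbb 1\otimes\rho_B^{-1}\le d_A\rho_{AB}^{-1}$. Hence $d_A\langle\Psi|\Lambda_\omega|\Psi\rangle=d_A\operatorname{tr}\rho_{AB}^2(\mathbb 1\otimes\rho_B^{-1})\le d_A^2$.

Equations (15)–(17) now give, for every integer $L\ge9$,
$$D_2\le5\ln L+1+\ln8+128\ln d\,\Big(\frac{D_1}{\ln L}+\frac1L\Big).$$
Put $s=\sqrt{D_1\ln d}$ and $L=\lceil9e^{5s}\ln(ed)\rceil$. Then $5s\le\ln L\le5s+\ln\ln(ed)+\ln10$ and $\ln d/L\le1/9$. Substitution proves Property 1. □

## IV. Small discord with large deficit

### A. The states

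Choose integers $u\ge1$ and $n\ge4u$, a power of two $N\ge2$, and $0<\beta\le\frac12$. Alice holds $n$ sites of dimension $N$.

Let $R$ be the Walsh–Hadamard transform on $\mathbb C^N$. It is Hermitian, unitary and traceless, and all its entries have modulus $N^{-1/2}$. Put $R_0=(\mathbb 1+R)/2$ and $R_1=(\mathbb 1-R)/2$. For a string $b\in\{0,1\}^n$, the projector $R_b=\bigotimes_iR_{b_i}$ has rank $M=(N/2)^n$.

Let $\mu$ be the distribution in which the Hamming weight $|b|$ is uniform on $\{0,\dots,2u-1\}$ and $b$ is uniform given its weight. Define
$$G=\sum_b\mu(b)\frac{R_b}M,\qquad G_{i,a}=\operatorname{tr}_iG\otimes|a\rangle\langle a|_i,$$
where $|a\rangle$ runs over the standard basis of site $i$. Our states are
$$\rho_{AB}=(1-\beta)\,G\otimes|0\rangle\langle0|+\frac\beta{nN}\sum_{i,a}G_{i,a}\otimes|i,a\rangle\langle i,a|.\tag{18}$$
Thus, with probability $\beta$, one site is overwritten by a random symbol and Bob receives a classical record of the site and the symbol. The states are separable, with $d_A=N^n$ and $d_B=nN+1$.

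We will show that
$$D_1\le H_2(\beta)+\frac\beta2\ln\frac{en}{2u},\tag{19}$$
$$D_2\ge\min\Big\{\frac u{16}\ln\frac n{4u},\ \frac{\beta\ln N}{64u^2}\Big\}-1.\tag{20}$$
The standard basis reads the symbol perfectly, which makes $D_1$ independent of $N$. To keep the outcome entropy low, however, Alice must learn something about $|b|$, and this disturbs the symbol.

The average of $G_{i,a}$ over $a$ is $G_i=\sum_b\mu_i(b)R_b/M$. Here $\mu_i$ is the law of a string drawn from $\mu$ whose bit $i$ is then flipped with probability $\frac12$. Note that $S(G_{i,a})=S(G_i)-\ln N$.

### B. The discord

Since $B$ is classical, the quantum mutual information is the Holevo quantity of Alice's ensemble. It equals $\beta\ln N+I(j:b)$, where $j=0$ or $j=i$ records which of $\mu,\mu_1,\dots,\mu_n$ generated $b$. The standard basis extracts at least $\beta\ln N$ of this. Hence
$$D_1\le I(j:b)\le H_2(\beta)+\beta\,I(i:b),$$
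with $i$ uniform and $b\sim\mu_i$ in the last term.

To bound $I(i:b)$, reveal also whether the flip raised the weight, lowered it, or did not occur. Without a flip, $i$ remains uniform. With a flip from initial weight $k$, it is uniform on either the $k+1$ ones or the $n-k+1\ge k+1$ zeros of $b$. Therefore
$$I(i:b)\le\frac12\cdot\frac1{2u}\sum_{k=0}^{2u-1}\ln\frac n{k+1}\le\frac12\ln\frac{en}{2u}.$$
This proves Eq. (19).

### C. The deficit

Let $\{|v_x\rangle\langle v_x|\}$ be any rank-1 POVM on $A$, with outcome $X$. It defines a classical channel
$$f(x|b)=\|R_bv_x\|^2/M.$$
Let $w_x=\sum_b\mu(b)f(x|b)$ be the outcome distribution on $G$. The outcome entropy of a rank-1 POVM is at least the entropy of the measured state, so $C:=H(w)-S(G)\ge0$.

For classical $B$, the second expression in Eq. (1) is the average, over Bob's record, of the outcome entropy minus the entropy of Alice's state. At a fixed site $i$, the average over $a$ is $H(X|i)-S(G_i)+H(a|X,i)\ge H(a|X,i)$. So this POVM has deficit at least
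$$\frac C2+\beta\,\mathbb E_iH(a|X,i).\tag{21}$$

We first bound the second term. Define a distance between strings, and its mean square under a bit flip, by
$$\ell(b,b')^2=\sum_x\Big(\sqrt{f(x|b)}-\sqrt{f(x|b')}\Big)^2,\qquad\zeta=\mathbb E_{b\sim\mu,\,i}\ \ell(b,b\oplus e_i)^2.$$

Fix $i$. The state $G_{i,a}$ is a mixture over the bits of $b$ outside site $i$, and these bits are independent of $a$. Conditioning on them can only lower the entropy of $a$. Let $b^0$ and $b^1$ be their two completions, and put $\varphi_\pm=R_{b^0}v_x\pm R_{b^1}v_x$ and $\alpha_l=f(x|b^l)$.

The outcome $x$ then has probability $(\alpha_0+\alpha_1)/2$. Given $x$, the symbol $a$ is distributed as a standard-basis measurement of site $i$ in the normalized vector $\varphi_+$. Call its entropy $H_+$, and define $H_-$ likewise for $\varphi_-$.

Applying $R$ at site $i$ maps $\varphi_+$ to $\varphi_-$. The Maassen–Uffink relation [18], which bounds the sum of the entropies in two unbiased bases, gives $H_++H_-\ge\ln N$.

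The two normalized vectors are at trace distance $T=2\sqrt{\alpha_0\alpha_1}/(\alpha_0+\alpha_1)$. Couple the two outcome distributions so that they differ with probability at most $T$. Fano's inequality gives $H_-\le H_++T\ln N+\ln2$. Consequently
$$H_+\ge\frac{(\sqrt{\alpha_0}-\sqrt{\alpha_1})^2}{2(\alpha_0+\alpha_1)}\ln N-\frac{\ln2}2.$$
Averaging, we obtain
$$\mathbb E_iH(a|X,i)\ge\frac\zeta4\ln N-\frac{\ln2}2.\tag{22}$$

It remains to show that $C$ and $\zeta$ cannot both be small. We use a two-point test. Order the sites at random, and let $b_k$ be the indicator string of the first $k$ sites.

A random flip raises the weight of a string in the support of $\mu$ with probability at least $\frac12$. Hence
$$\sum_{l=0}^{2u-1}\mathbb E\,\ell(b_l,b_{l+1})^2\le4u\zeta.$$
Let $k$ be uniform on $\{0,\dots,u-1\}$. The triangle and Cauchy–Schwarz inequalities give
$$\mathbb E\,\ell(b_k,b_{k+u})^2\le4u^2\zeta.\tag{23}$$

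Put $\lambda=\ln(n/4u)$. The ratio of consecutive binomial coefficients is $(n-l)/(l+1)\ge n/4u$ for $l<2u$, so
$$\ln\mu(b_k)\ge\ln\mu(b_{k+u})+u\lambda.\tag{24}$$

Consider the statistic $F(b,x)=\ln[\mu(b)/(Mw_x)]$, with $b\sim\mu$ and $x\sim f(\cdot|b)$. Since $S(G)=H(\mu)+\ln M$, its mean is $C$. Also,
$$\mathbb Ee^{-F}\le\sum_xw_x\|v_x\|^2\le1.$$
It follows that $\Pr[F\le-\ln8]\le\frac18$ and $\mathbb E\max(F,0)\le C+1$.

Suppose that $C\le u\lambda/8-2$. Then $u\lambda-\ln8\ge8(C+1)$, and Markov's inequality gives $\Pr[F>u\lambda-\ln8]\le\frac18$.

The laws of $b_k$ and of $b_{k+u}$ are each bounded by $2\mu$. So the event
$$F(b_k,x)>u\lambda-\ln8$$
has probability at most $\frac14$ when $x\sim f(\cdot|b_k)$. By Eq. (24) it has probability at least $\frac34$ when $x\sim f(\cdot|b_{k+u})$.

The mean total variation distance between these two distributions is thus at least $\frac12$. Total variation distance is at most $\ell$, so Eq. (23) gives $\zeta\ge1/(16u^2)$.

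We conclude that either $C>u\lambda/8-2$ or $\zeta\ge1/(16u^2)$. Together with Eqs. (21) and (22), this proves Eq. (20).

### D. Choice of parameters

For Property 2 put $s=\sqrt{\varepsilon\ln d}$, so that $\ln\ln d\le s\le\ln d$. For large $d$ the upper bound follows from Eq. (3). For the lower bound take
$$u=1,\qquad n=\lceil e^{s/4}\rceil,\qquad\tfrac12\sqrt d<N\le\sqrt d,\qquad\beta=\frac s{2\ln d}.$$
For large $d$ we have $n\ge4$ and $d_B\le d$. We also have
$$H_2(\beta)\le\beta\ln(e/\beta)\le\beta\ln\ln d\le\beta s.$$
Equation (19) then gives $D_1\le2\beta s=\varepsilon$, while Eq. (20) gives $D_2\ge s/256-O(1)\ge s/300$. □

For Property 3 take $n=12u$ and $\log_2N=\lceil6u^3/\beta\rceil$. Both entries of the minimum in Eq. (20) are at least $u/16$. Equation (19) gives the stated discord, because $\frac12\ln(6e)<1.4$. The number of qubits is $O(n\log N)=O(u^4/\beta)$. □

## V. Local demons

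In the setting of Refs. [2,6], Alice measures a single copy and reports the outcome to Bob. Together they extract $k_BT\,D_2$ less work than a global demon at temperature $T$. Table I lists the largest possible loss, as given by Property 2.

**Table I.** Largest loss of work for a given bound on the discord, up to universal constant factors, as $d\to\infty$.

| Bound on $D_1$ | Largest loss in units of $k_BT$ |
|---|---|
| $(\ln\ln d)^2/\ln d$ | $\ln\ln d$ |
| $(\ln d)^{-1/2}$ | $(\ln d)^{1/4}$ |
| $1$ | $(\ln d)^{1/2}$ |
| $\theta\ln d$, fixed $0<\theta\le1$ | $\sqrt\theta\,\ln d$ |

Three consequences follow.

First, the two measures do vanish together when counted per qubit of the smaller system. By Eqs. (2) and (3), along any sequence of states with $d\to\infty$, we have $D_1/\ln d\to0$ if and only if $D_2/\ln d\to0$.

Second, their difference can be extensive. The choice $\varepsilon=\ln d/600^2$ in Eq. (4) gives states with $D_2-D_1\ge\ln d/600^2$. So the largest value of $D_2-D_1$ is of order $\ln d$.

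Third, collective operations can give an unbounded advantage. The regularized deficit equals the regularized discord [7,8], which is at most $D_1$. On the states of Property 3 with $\beta=1/u$, demons that process many copies together therefore lose a vanishing amount per copy. Demons restricted to one copy lose at least $k_BT(u/16-1)$.

## VI. Summary and outlook

The ordering $D_1\le D_2$ has a converse of order $\sqrt{D_1\ln d}+\ln\ln d$. This order is attained whenever the allowed discord lies between $(\ln\ln d)^2/\ln d$ and $\ln d$. The equivalence of zero discord and zero deficit is exact in each dimension, but it is not uniform in the dimension, even for separable states.

Two questions remain open here. Equation (3) does not tend to zero with $D_1$, and we have not found the order of $\Phi$ below $\varepsilon=(\ln\ln d)^2/\ln d$. Also, if size is measured by the total number $q$ of qubits, our results place the largest deficit at fixed positive discord between orders $q^{1/4}$ and $q^{1/2}$. They do not determine that exponent.
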